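# MULTISCALE LOWER BOUNDS FOR EXACT MAJORITY IN POPULATION PROTOCOLS

Claude

*Autonomous unpublished manuscript*

A population protocol is a reaction network in which $n$ agents, each in one of $s$ states, change state through random pairwise encounters. Protocols with $O(\log n)$ states can decide exactly which of two input states is in the majority and stabilize in logarithmic time. A matching lower bound has been available only under a structural hypothesis called output dominance. We remove that hypothesis. Every majority protocol that is correct for population sizes between $n/2$ and $n$ needs time $\sqrt n\,2^{-O(s)}$ to stabilize, even if it is given a leader. The proof treats the abundant states as a fluid and the scarce states as a branching system. A second separation of scales shows that, without a leader, $\Omega(\log\log n)$ states are needed even to converge in polylogarithmic time. Both bounds on the number of states are of optimal order.

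**1. Stochastic models for population protocols.** A population protocol [3] describes $n$ indistinguishable agents with states in a set $S$ of size $s\ge2$. At each step an ordered pair of distinct agents is drawn uniformly, and a fixed rule, possibly randomized, replaces their states by two new ones. Each replacement that the rule allows, including a trivial one, is a *reaction*

$$r:\quad q_1+q_2\to q_3+q_4,$$

with net effect $\zeta_r\in\mathbb Z^S$. There are at most $s^4$ reactions. A *configuration* is a vector of counts, and the configuration after $k$ steps is

$$X(k)=X(0)+MR(k),$$

where $M$ has columns $\zeta_r$ and $R(k)$ counts the occurrences of each reaction. Time is measured in units of $n$ steps. Placing the steps at the jumps of a Poisson process of rate $n$ turns $X$ into a bimolecular network with stochastic mass-action kinetics.

We write $|x|$ for the $\ell^1$ norm, and $x\Rightarrow y$ if some sequence of reactions leads from $x$ to $y$. Idle agents do no harm, so $x\Rightarrow y$ implies $x+z\Rightarrow y+z$ for every configuration $z$.

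The initial configuration is $x+\lambda$. The *input* $x$ is supported on a set $I\subset S$, and $\lambda$ is a fixed configuration of $\ell\ge0$ *leaders*. For the majority problem $I=\{A,B\}$, and every state votes for $A$ or for $B$. A configuration is *$A$-stable* if every configuration reachable from it contains only votes for $A$, and similarly for $B$. Note that

$$y\text{ is }A\text{-stable and }0\le y'\le y\quad\Longrightarrow\quad y'\text{ is }A\text{-stable}.\tag{1.1}$$

The protocol *computes majority in population $n$* if, whenever $|x|+\ell=n$ and $x(A)\ne x(B)$, every reachable configuration can in turn reach one that is stable for the correct answer. In particular, no configuration that is stable for the wrong answer is reachable.

1.1. *Stabilization and convergence.* Let $T_{\rm stab}$ be the first time at which the configuration is stable for the correct answer. Let $T_{\rm conv}\le T_{\rm stab}$ be the first time from which all votes in fact remain correct. The protocol, and hence $s$, may depend on $n$.

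Alistarh, Aspnes, Eisenstat, Gelashvili and Rivest [1], extending Doty and Soloveichik [12], showed that polylogarithmic stabilization requires $\Omega(\log\log n)$ states. Alistarh, Aspnes and Gelashvili [2] raised the bound to $\Omega(\log n)$, for time $n^{1-\varepsilon}$, under *output dominance*. This hypothesis says that changing the counts of the states present in a stable configuration cannot lead to the opposite decision. Both papers also assume *monotonicity*, which makes one protocol serve a range of population sizes.

Doty, Eftekhari, Gąsieniec, Severson, Stachowiak and Uznański [11] attained $O(\log n)$ states and $O(\log n)$ time, and listed a lower bound without these hypotheses as an open problem. Whether a leader permits fast stabilization is a related question left open by the leaderless bounds of [6, 12].

Theorem 3.1 gives $\Omega(\log n)$ states without output dominance and with leaders allowed. Of monotonicity it retains only correctness on slightly smaller populations. It does not cover protocols that are correct for one exact value of $n$ alone, and it does not improve on [2] for times above $\sqrt n$.

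The earlier lower bounds concern $T_{\rm stab}$ only, and convergence can be much faster. Without a leader, $O(\log\log n)$ states suffice for polylogarithmic convergence [7]. For each $\varepsilon>0$, a constant number suffices for convergence in time $O(n^\varepsilon)$ [17]. Theorem 4.1 shows that $\log\log n$ cannot be lowered and that $n^\varepsilon$ cannot be replaced by $n^{o(1)}$. To our knowledge both theorems are new.

1.2. *Multiscale decomposition.* Ball, Kurtz, Popovic and Rempala [5] analyze a reaction network by giving each species an order of magnitude, expressed as a power of one parameter. Abundant species obey a law of large numbers. In their viral model, scarce species are compared with a branching process until the infection is established.

We apply the same division to a single run. During a short run, scarce agents meet only abundant ones, so they have a branching genealogy. Either their number stays small, or the genealogy contains a cycle that can produce some state in any desired amount. We then regard that state as established. Reactions among established states account for almost all steps, and their counts can be rescaled like a fluid.

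We use this to rebuild the run in a slightly *smaller* population with the opposite majority, ending below the original final configuration. Property (1.1) then does the work that output dominance did in [2].

Several tools are borrowed. Lemmas A.1 and A.2 are quantitative forms of the transition ordering and surgery arguments of [9, 12]. Lemma A.3 is a familiar device from continuous Petri nets (see, e.g., [15]), and Lemma A.5 is a version of the density lemma of [10]. The shortening of genealogies is the usual pumping argument for communication-free nets (see, e.g., [14]).

1.3. *Outline of the paper.* Section 2 gives three examples that motivate the scales. Section 3 proves the main result, on stabilization, and Section 4 treats convergence. General estimates are collected in Section A.1, and the choice of exponents is reviewed in Section A.2.

## 2. Examples.

2.1. *Cancellation.* The four-state protocol studied by Draief and Vojnović [13] has reactions

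$$A+B\to A'+B',\qquad A+B'\to A+A',\qquad B+A'\to B+B'.$$

The difference $g=X_A-X_B$ is conserved, and the expected time is $O((n/|g|)\log n)$. When $g$ is small, the last cancellations require two scarce agents to meet. Fast protocols cannot wait for such meetings.

2.2. *Splitting.* The protocols of [2, 11] let agents carry values $\pm2^{-i}$ or $0$. Opposite values cancel, and a nonzero value may be shared equally with a zero agent. After about $\log_2n$ rounds, an excess of one agent has become an excess of order $n$. The exponent $i$ accounts for the $\log n$ states.

2.3. *A scarce trigger.* Suppose that there is one agent in state $L$ and that

$$L+A\to L'+E,\qquad E+A\to E+E.$$

The state $E$ soon becomes abundant, but it cannot be made from input agents alone. Arguments that run a second copy of the execution would need a second $L$. Once $s$ is of order $\log\log n$, scarce agents of this kind can also arise without a leader [16].

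On the other hand, as soon as one $E$ exists, the second reaction can be repeated at will. Lemmas 3.6–3.8 show that every abundant state can be supplied in a comparable way, at cost $2^{O(s)}$.

**3. Stabilization.** Fix $0<\gamma\le1/4$ and set

$$K=\lceil 32^s(\ell+1)/\gamma\rceil,\qquad \beta=2s^4+2.$$

The elementary inequalities involving $K$ that we use are listed in (A.1).

THEOREM 3.1 (Time to stabilization). *Suppose that a protocol computes majority in every population of size between $(1-2\gamma)n$ and $n$. Start it with $n$ agents and $g=x(A)-x(B)\ge1$, and let*

$$t=K^{-16}\min\{\sqrt n,\ n/g\}.$$

*If $t\ge1$, then $P\{T_{\rm stab}\le t\}\le1/32$.*

REMARK 3.2. (a) Take $\gamma=1/4$, $\ell$ bounded and $g\le\sqrt n$. If $E[T_{\rm stab}]\le n^{1/2-\varepsilon}$ with $0<\varepsilon\le1/2$, then

$$s\ge\frac{\varepsilon}{80}\log_2n-O(1).$$

Together with [11], this determines the order of the number of states needed for polylogarithmic stabilization. The bound remains logarithmic when $\ell$ and $1/\gamma$ are sufficiently small powers of $n$.

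(b) A fixed protocol, with or without a leader, needs time $\Omega(\sqrt n)$ when $g\le\sqrt n$. For larger $g$, the bound $n/g$ is within a logarithmic factor of the example in Section 2.1.

The theorem follows from a statement that holds for every protocol and every input set $I$.

THEOREM 3.3 (Reduction of a typical run). *Let $1\le t\le D$, with $D$ an integer and $tD\le n/K^{15}$. Suppose that $x(q)\ge K^{10}D$ for all $q\in I$, and let $y=X(\lfloor tn\rfloor)$. With probability at least $31/32$, the following holds. For every input $x'$ with*

$$\max_{q\in I}|x'(q)-(1-\gamma)x(q)|\le D,$$

*there is a configuration $y'\le y$ such that $x'+\lambda\Rightarrow y'$.*

PROOF OF THEOREM 3.1. Take $D=\max\{\lceil t\rceil,2g\}$. Then $tD\le2n/K^{16}$. Since $t\ge1$, we also have $D\le2n/K^{16}$ and $x(B)\ge n/4$, so Theorem 3.3 applies. Let

$$x'(A)=\lfloor(1-\gamma)x(B)\rfloor,\qquad x'(B)=x'(A)+1.$$

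Each coordinate of $x'$ is within $g+1\le D$ of that of $(1-\gamma)x$. The size of $x'+\lambda$ lies between $(1-\gamma)n-g-1\ge(1-2\gamma)n$ and $n$.

If $T_{\rm stab}\le t$, then $y$ is $A$-stable. On the event of Theorem 3.3, (1.1) would then give an $A$-stable configuration reachable from $x'+\lambda$, whose majority is $B$. This is impossible. □

The rest of the section proves Theorem 3.3. Let $N=\lfloor tn\rfloor$. We use four scales:

| Scale | Value | Use |
|---|---|---|
| $\theta_0$ | $K^3$ | $\Gamma_0=\{q:y(q)\ge\theta_0\}$ |
| $m$ | $K^4$ | a state is *scarce* while its count is at most $m$ |
| $\theta_1$ | $K^9D$ | $\Gamma_1=\{q:y(q)\ge\theta_1\}$ |
| $H$ | $K^{10}D$ | a state is *abundant* while its count is at least $H$ |

For the reactants of a step, these terms refer to the counts just before the step.

LEMMA 3.4 (Separation of scales). *With probability at least $31/32$, the first $N$ steps have the following properties.*

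(a) *Whenever one reactant is scarce, the other is abundant.*

(b) *At most $H/8$ steps have no abundant reactant.*

(c) *At most $K^5t$ steps have a scarce reactant.*

PROOF. At any time, at most $sm$ agents are in scarce states and at most $sH$ are in states that are not abundant. The expected number of steps violating (a) is therefore at most $4s^2mHt/n$. The expected numbers of steps counted in (b) and (c) are at most $2s^2H^2t/n$ and $2smt$. By Markov's inequality, the total failure probability is at most

$$\frac{4s^2}{K}+\frac{16s^2}{K^5}+\frac{2s}{K}\le\frac1{32}.\qquad\square$$

Fix a run with these properties. The rest of the argument is deterministic.

We first identify the states that can be removed. A *ladder* over $\Gamma\subset S$ is a list of distinct states $d_1,\dots,d_p\notin\Gamma$, together with reactions

$$\alpha_i:\ d_i+z_i\to z_i'+z_i'',\qquad z_i,z_i',z_i''\in\Gamma\cup\{d_1,\dots,d_{i-1}\}.$$

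Its *span* is $\Gamma\cup\{d_1,\dots,d_p\}$. Here and below, reactants and products may be written in either order.

Since $s\theta_1\le H/8$, Lemma A.1 gives a ladder over $\Gamma_1$ whose span $U$ contains every state that is ever abundant. In particular, $I\subset U$. Each $\alpha_i$ occurs at least $H/(2s^4)\ge K^9D$ times in the run.

Starting from $U\cup\Gamma_0$, add a state $d$ whenever the run contains a reaction

$$d+z\to z'+z'',\qquad z\in U,\quad z',z''\text{ already in the set}.\tag{3.1}$$

Let $Z$ be the set obtained when nothing more can be added.

LEMMA 3.5 (Agents that are not removed). *The number of agents outside $Z$ never decreases during the run, and it is at most $s\theta_0$.*

PROOF. The final number is at most $s\theta_0$ because $\Gamma_0\subset Z$. Suppose that some step decreases the number, and consider the last such step. Just before it, at most $s\theta_0+2\le m$ agents are outside $Z$. One reactant $d$ is outside $Z$, hence scarce, so the other is abundant and lies in $U$. Both products must then lie in $Z$. By (3.1), $d\in Z$, a contradiction. □

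Call a step *exceptional* if it increases the number of agents outside $Z$, and *ordinary* otherwise. There are at most $s\theta_0$ exceptional steps.

We next describe the branching system. A *token* is the stay of one agent in its state from one of its interactions to the next. Each step consumes two tokens and creates two. We construct increasing sets of established states $W_0\subset W_1\subset\cdots\subset W_N$, called *pools*, and increasing directed multigraphs $G_k$ on $S$. Initially $W_0=I$ and $G_0$ has no edges.

Suppose that at most $m$ agents of $X(k-1)$ lie outside $W_{k-1}$. If a reactant of step $k$ lies outside $W_{k-1}$, it is scarce. The other reactant is then abundant and so lies in $W_{k-1}$. In this case we call the first token the *parent* of the two new tokens, and the second the *partner*. If both reactants lie in $W_{k-1}$, the new tokens have no parent.

An exceptional step changes neither the pool nor the graph. After an ordinary step, apply the following rules in order.

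*Cycle rule.* Suppose that the step is $d+z\to e+e'$ with parent in state $d$. Add an edge $d\to e$ with by-product $e'$ and an edge $d\to e'$ with by-product $e$, both with partner $z$. Then add to the pool the by-product of every edge whose two ends lie in the strongly connected component of $d$.

*Closure rule.* If a reaction that has occurred at an ordinary step has both reactants in the pool, add its products. Repeat until nothing changes.

Every new cycle passes through $d$. Consequently,

$$\text{every edge on a cycle of }G_k\text{ has its by-product in }W_k.\tag{3.2}$$

LEMMA 3.6 (Size of the scarce population). *For every $k\le N$, $W_k\subset Z$ and at most $m$ agents of $X(k)$ lie outside $W_k$. In particular, the construction continues up to step $N$.*

PROOF. Both claims hold for $k=0$. Assume that they hold before step $k$.

An ordinary step with both reactants in $Z$ has both products in $Z$. Thus the closure rule stays within $Z$, and no edge leads from $Z$ to its complement. A cycle therefore lies entirely inside or entirely outside $Z$. In the first case its by-products lie in $Z$. In the second case they do as well, because an ordinary step with one reactant outside $Z$ has exactly one product outside $Z$. Hence $W_k\subset Z$.

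Consider a token whose state is outside $W_k$ and which was created at an ordinary step $j\le k$. By the closure rule, some reactant of step $j$ is outside $W_k$, and this reactant is the parent. Following parents backward, we stay outside $W_k$ until we reach an *origin*, meaning a leader at time zero or a product of an exceptional step. There are at most $\ell+2s\theta_0$ origins.

For one origin, consider the tree of its descendants obtained through ordinary steps up to $k$ and through states outside $W_k$. A branch of this tree follows a walk in $G_k$. If a token has two children in the tree, then by (3.2) neither of the corresponding edges lies on a cycle. The walk then leaves its strongly connected component and never returns. Each branch therefore has fewer than $s$ forks, and the tree has at most $2^s$ leaves.

The tokens of $X(k)$ outside $W_k$ are among these leaves. Their number is at most $2^s(\ell+2s\theta_0)\le m$. □

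Write $W=W_N$. Each state $q\in W\setminus I$ has a *recipe*. This is a sequence of reactions that consumes *ingredients*, in states that entered the pool before $q$, and yields one agent in state $q$ together with waste in $Z$.

If $q$ entered by the closure rule, the recipe is one reaction. If it entered by the cycle rule at step $k$, the recipe moves the parent token of that step around a closed walk through an edge with by-product $q$. The ingredients are the partners along the walk. The token returns to its state and can be used again.

Define the *cost* by $\kappa(q)=1$ for $q\in I$, and otherwise as the sum of the costs of the ingredients, counted with multiplicity.

LEMMA 3.7 (Cost of establishment). *The recipes can be chosen so that $\kappa(q)\le s\,12^s$ for all $q\in W$.*

PROOF. We maintain increasing subgraphs $G_k'\subset G_k$ with the same strongly connected components as $G_k$. When $r$ components merge, contract each of them to a point, and add an inward and an outward spanning tree of the resulting strongly connected graph. This adds at most $2(r-1)$ edges, so fewer than $2s$ edges are ever added.

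Let $\Sigma$ be the sum of the costs of the current pool states, plus the sum over the current edges of $G'$ of the costs of their partners. Initially $\Sigma\le s$. The partner of a new edge is already in the pool, so adding an edge at most doubles $\Sigma$.

A state added by the closure rule has cost at most $2\Sigma$. For the cycle rule, use a simple path in $G_k'$ to the required edge, the edge itself, and a simple path in $G_k'$ back. This also has cost at most $2\Sigma$. Thus adding a state at most triples $\Sigma$, and finally $\Sigma\le s\,2^{2s}3^s$. □

The next lemma reproduces the useful part of the scarce history in a population whose size does not depend on $n$ or $t$.

LEMMA 3.8 (A small seed). *There are an input $x^0$ and configurations $y^0,J$ such that*

$$x^0+\lambda\Rightarrow y^0+J,\qquad |x^0|+\ell\le K^2/2.$$

*Here $y^0\le y$ is supported outside $Z$, $J$ is supported in $Z$, and $J\ge2\beta$ on $W$.*

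PROOF. Mark the parent token of each step at which the cycle rule enlarges the pool. There are at most $s$ marked tokens. Let $F$ be the forest consisting of these tokens and their ancestors. Any initial token in $F$ has a state outside $I$, so it is a leader. Call a step a *trunk step* if it creates a token of $F$.

Assume for the moment that a store supplies agents in any state of the current pool. Starting from $\lambda$, replay the trunk steps in their original order. Use the parent token when there is one, and take every other reactant from the store.

The *leftover* tokens are the leaders and the products of trunk steps that are not used as parents in trunk steps. No leftover token is an ancestor of another, since every proper ancestor of a product of a trunk step is itself the parent in a trunk step.

We shorten this replay. Cut $F$ into paths, ending a path at every token that is marked or has two children in $F$. There are at most $2s$ paths. If two tokens on a path have the same state, omit the steps between them and let the first stand in for the second. When no repetition remains, at most $2s^2$ steps are retained.

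The shortened replay uses at most $4s^2$ agents from the store. It leaves at most $\ell+4s^2$ tokens, which represent distinct leftover tokens of the full replay. Each marked token, or its substitute, is still present just before the step at which it was marked.

Next consider a leftover token outside $Z$, and the tree of its descendants in the original run obtained through states outside $Z$. Any token of this tree that is consumed acts as a parent, since $W\subset Z$. By Lemma 3.5 it has a child outside $Z$. The leaves are therefore tokens of the final configuration $y$.

Whenever a state repeats along a branch, replace the subtree at its first occurrence by the subtree at its second. The resulting tree has fewer than $2^s$ steps, and its leaves are some of the original leaves. Carry out these steps after the replay, taking partners from the store. All products other than the tokens of the tree lie in $Z$. Different leftover tokens have disjoint sets of descendants, so the agents now outside $Z$ form a configuration $y^0\le y$.

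Finally, request $2\beta$ further agents in each state of $W$. The total demand on the store is at most

$$4s^2+2^s(\ell+4s^2)+2s\beta\le K/4.$$

It remains to supply the store. Expand each requested agent recursively into ingredients. By Lemma 3.7, this uses at most $K^2/16$ input agents in all, and these form $x^0$.

For each $k$, perform all required recipes for the states that entered the pool at step $k$, in their order of entry, just before the position of step $k$ in the replay. Their ingredients have already been made, and the marked token is present if it is needed. Any agent that the replay takes from the store at step $k$ has a state in $W_{k-1}$, so it too has already been made. All waste lies in $Z$. □

PROOF OF THEOREM 3.3. We combine the seed with a rescaled copy of the fluid part of the run.

Call a step a *pool step* if it is ordinary and both reactants lie in $W$. Its products then lie in $W$ as well. Every other step is exceptional or has a scarce reactant, by Lemma 3.6. There are at most $s\theta_0+K^5t\le2K^5t$ such steps. If $u$ counts the pool steps by reaction, then

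$$x+Mu=y+\epsilon,\qquad |\epsilon|\le\ell+8K^5t\le9K^5t.$$

Lemma A.4 gives nonnegative real vectors $\bar x\le x$, $\bar u\le u$ and $\bar y\le y$ with

$$\bar x+M\bar u=\bar y,$$

each coordinate being within $K^6t$ of the original one. Note that $\bar y$ is supported in $W$. Rounding coordinatewise, set

$$\hat x=\lfloor(1-\gamma)\bar x\rfloor,\qquad \hat u=\lfloor(1-\gamma)\bar u\rfloor,\qquad v=\lfloor(1-\gamma)\bar y\rfloor.$$

The error $\rho=\hat x+M\hat u-v$ is an integer vector supported in $W$, with entries at most $\beta$ in absolute value. Hence $J'=J+\rho$ is a configuration supported in $Z$, with $J'\ge\beta$ on $W$ and $|J'|\le K^2$. Moreover,

$$v\le(1-\gamma)y,\qquad v\ge K^8D\ \text{ on }\Gamma_1,\qquad \hat u(\alpha_i)\ge K^8D\ \text{ for all }i.\tag{3.3}$$

Let $x'$ be as in the theorem. Then $x'\ge x^0$. The vector $\xi=x'-x^0-\hat x$ is supported in $I\subset U$, and

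$$|\xi|\le s(D+K^6t+1)+K^2\le K^7D/2.$$

Take $\Delta=K^7D$, and let $h_i$ be the numbers in Lemma A.2. By (3.3), that lemma applies to $v$, and $h_i\le\hat u(\alpha_i)$. For $\eta$ supported in $U$, write

$$w(\eta)=v+\eta-\sum_ih_i\zeta_{\alpha_i}.$$

We now construct the execution in four stages. First, Lemma 3.8 gives

$$x'+\lambda\Rightarrow c_1=y^0+J+\hat x+\xi.$$

Second, we carry out the reactions counted by $\hat u$, holding back $h_i$ occurrences of each $\alpha_i$. The resulting vector is

$$c_2=y^0+J'+w(\xi).$$

By Lemma A.2, $w(\xi)$ is a configuration and is at least $\Delta$ on $U$. Both $c_1$ and $c_2$ are thus at least $\beta$ on $W$, so Lemma A.3 gives $c_1\Rightarrow c_2$.

Third, we use the reactions (3.1) to remove the agents of $J'$ outside $U\cup\Gamma_0$. Each reaction replaces one such agent by two agents in states that entered $Z$ earlier. The process takes at most $2^s|J'|\le\gamma K^3$ reactions and yields at most $\gamma K^3$ agents in $U\cup\Gamma_0$. It consumes partners from $U$, which $w(\xi)$ can supply. We reach

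$$y^0+J_0+w(\xi+\xi'),$$

where $J_0\ge0$ is supported in $\Gamma_0\setminus U$, $|J_0|\le\gamma\theta_0$, $\xi'$ is supported in $U$, and $|\xi'|\le K^3$.

Fourth, since $|\xi+\xi'|\le\Delta$, Lemma A.2 leads to

$$y'=y^0+J_0+v+\eta_*,$$

where $\eta_*$ is supported in $\Gamma_1$ and $|\eta_*|\le3^s\Delta\le\gamma\theta_1$.

Outside $Z$, we have $y'=y^0\le y$. On $\Gamma_0\setminus U$, we have $y'\le(1-\gamma)y+\gamma\theta_0\le y$. On $\Gamma_1$, we have $y'\le(1-\gamma)y+\gamma\theta_1\le y$. At every other state, $y'=v\le y$. □

**4. Convergence.** A configuration with correct votes need not be stable, so (1.1) is no longer available. For smaller $s$, however, we can find a set of abundant states that is *closed*, meaning that reactions among its members produce only its members.

The argument also applies to leader election. There all agents start in one state, and some states are designated as elected. The protocol *elects a leader in population $n$* if every reachable configuration can reach one from which the number of elected agents is always one. The time $T_{\rm conv}$ is defined accordingly.

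THEOREM 4.1 (Time to convergence). *Consider a protocol with a deterministic rule, $\ell=0$ and*

$$s\le\tfrac12\log_2\log_2n-5.$$

*Suppose either that it elects a leader in population $n$, or that it computes majority in population $n$ and is started with $1\le g=x(A)-x(B)\le\sqrt n$. Then, for $t=n^{2^{-s-4}}$,*

$$P\{T_{\rm conv}\le t\}\le1/32.$$

REMARK 4.2. Under the hypothesis on $s$, we have $t\ge2^{2\sqrt{\log_2n}}$. Polylogarithmic convergence therefore requires more than $\frac12\log_2\log_2n-5$ states. This matches in order the protocols of [7] for majority and [8] for leader election. For fixed $s$, the time is at least a power of $n$. The hypothesis $\ell=0$ cannot be dropped, since a leader permits fast convergence with finitely many states [4].

PROOF OF THEOREM 4.1. In this section let $K=32^s$ and $\nu=\lfloor n/8\rfloor$. Let $S^*$ be the smallest closed set containing $I$. No other states ever occur.

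Given a step $k_0$ and $\delta_0\in(0,1]$, define

$$\delta_{i+1}=\delta_i^2/100,\qquad \Gamma^i=\{q:X_q(k_0+i\nu)\ge\delta_in\},\qquad 0\le i\le s.$$

By Lemma A.5, outside an event of small probability, the following holds for every $i<s$. The set $\Gamma^{i+1}$ contains $\Gamma^i$ and all products of reactions within $\Gamma^i$, and each state of $\Gamma^i$ has count at least $\delta_in/2$ at step $k_0+(i+1)\nu$. We use this twice.

First take $k_0=0$ and $\delta_0=1/4$. The sets grow from $I$ until they equal $S^*$. Hence

$$x^*=X(s\nu)\ge\delta_*n\ \text{ on }S^*,\qquad \delta_*=100\cdot400^{-2^s}.$$

For majority, $s$ applications of Lemma A.5(a) also show that at least $2^{-s-2}n\ge g$ agents in state $A$ have not yet interacted. Let $\xi$ be the vector that changes $g$ agents from $A$ to $B$. Then $x+\xi\Rightarrow x^*+\xi$, and $x+\xi$ has majority $B$. For leader election, set $\xi=0$.

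Second take $k_0=\lceil tn\rceil\ge s\nu$ and $\delta_0=\delta_*/(K^3t)$. From now on $\delta_i$ and $\Gamma^i$ refer to this choice. The hypothesis on $s$ gives

$$\delta_s\ge400^{-4^s}K^{-3\cdot2^s}n^{-1/16}\ge2^{-17\cdot4^s}n^{-1/16}\ge n^{-1/8}.$$

In all, we have applied Lemma A.5 at most $7s^3$ times, each with failure probability at most $e^{-\sqrt n/3000}$.

We need one more event. As in Lemma 3.4(b), for each $i<s$, at most $\delta_in/8$ of the first $k_0+s\nu\le3tn$ steps have both reactant counts below $\delta_in$, except with probability $48s^2\delta_it\le48s^2/K^3$. The total failure probability is less than $1/32$. Assume that none of these failures occurs and that $T_{\rm conv}\le t$.

Since $\Gamma^0$ is nonempty, $\Gamma^i=\Gamma^{i+1}$ for some $i<s$. Call this set $\Gamma$; it is closed. Let $y=X(k_0+(i+1)\nu)$ and $H=\delta_in$. The counts of $y$ are at least $H/2$ on $\Gamma$ and less than $\delta_{i+1}n$ elsewhere.

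Apply Lemma A.1 to the run from $x^*$ to $y$. Since $x^*\ge H$ on $S^*$, we obtain a ladder over $\Gamma$ with span $S^*$, each of whose reactions occurs at least $H/(2s^4)$ times. Let $v$ be the restriction of $y$ to $\Gamma$, and set

$$\eta=y-v+\xi,\qquad \Delta=\lceil(s+2)\delta_{i+1}n\rceil.$$

Then $|\eta|\le\Delta$ and $\beta\le\Delta\le H/K^2$. Thus Lemma A.2 applies, and its numbers $h_j$ are at most $H/K\le H/(2s^4)$.

The configuration $w=y+\xi-\sum_jh_j\zeta_{\alpha_j}$ is obtained from $x^*+\xi$ by a nonnegative vector of reaction counts. Both configurations are at least $\beta$ on $S^*$. By Lemmas A.3 and A.2,

$$x+\xi\Rightarrow x^*+\xi\Rightarrow w\Rightarrow y',$$

where $y'$ is supported in $\Gamma$.

For majority, $y$ has only votes for $A$, so every state of $\Gamma$ votes for $A$. Since $\Gamma$ is closed, $y'$ is $A$-stable, although $x+\xi$ has majority $B$. For leader election, $y$ has exactly one elected agent, so $\Gamma$ contains no elected state. No elected agent can then arise from $y'$. Both conclusions contradict correctness. □

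## APPENDIX

### A.1. Estimates.

LEMMA A.1. *Let $H\ge16$ and $\Gamma\subset S$. Consider a run in which at most $H/8$ steps have both reactant counts below $H$, and which ends with at most $H/8$ agents outside $\Gamma$. There is a ladder over $\Gamma$ whose span contains every state whose count is ever at least $H$, and each of whose reactions occurs at least $H/(2s^4)$ times.*

PROOF. Let $V$ be the span constructed so far, initially $\Gamma$, and suppose that some state outside $V$ reaches count $H$. Consider the last configuration with at least $H$ agents outside $V$. After the next step, the number outside $V$ is at least $H-2$ and remains below $H$, so every state with count at least $H$ lies in $V$.

From then on, the number outside $V$ falls by at least $H-2-H/8$. Steps with both reactant counts below $H$ account for at most $H/4$ of the fall. Hence at least $H/2$ steps have one reactant in $V$, one outside $V$, and both products in $V$. Some reaction occurs in at least $H/(2s^4)$ of them. Append it to the ladder and repeat. □

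LEMMA A.2. *Consider a ladder $\alpha_1,\dots,\alpha_p$ over $\Gamma$ with span $U$. For a positive integer $\Delta$, let $h_i=6\cdot4^{p-i}3^s\Delta$, so that $\sum_ih_i\le2\cdot12^s\Delta$. Let $v$ be a configuration with $v\ge5\cdot12^s\Delta$ on $\Gamma$, and let $\eta$ be an integer vector supported in $U$ with $|\eta|\le\Delta$. Then*

$$w=v+\eta-\sum_ih_i\zeta_{\alpha_i}$$

*is a configuration, $w\ge\Delta$ on $U$, and $w\Rightarrow v+\eta_*$, where $\eta_*$ is supported in $\Gamma$ and $|\eta_*|\le3^s\Delta$.*

PROOF. Define $\eta_p=\eta$ and $\eta_{i-1}=\eta_i+\eta_i(d_i)\zeta_{\alpha_i}$. Then $\eta_i$ vanishes at $d_j$ for $j>i$, and $|\eta_{i-1}|\le3|\eta_i|$. In particular, $|\eta_i|\le3^s\Delta$. Let

$$w_i=v+\eta_i-\sum_{j\le i}h_j\zeta_{\alpha_j}.$$

For $r\le i$,

$$w_i(d_r)\ge h_r-2\sum_{j>r}h_j-3^s\Delta\ge h_r/3-3^s\Delta\ge\Delta.$$

On $\Gamma$, we have $w_i\ge(5\cdot12^s-3^s-4\cdot12^s)\Delta\ge\Delta$. At all other states $w_i=v$.

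Now $w_{i-1}-w_i=(h_i+\eta_i(d_i))\zeta_{\alpha_i}$, and the coefficient is nonnegative. While $\alpha_i$ is performed this many times, the count of $d_i$ falls in unit steps to $v(d_i)\ge0$. The count of $z_i$ stays between two positive values. Hence $w_i\Rightarrow w_{i-1}$, and we may take $\eta_*=\eta_0$. □

LEMMA A.3. *Let $u$ be a nonnegative integer vector of reaction counts, involving only states in $W$. If $z$ and $z+Mu$ are configurations that are at least $\beta$ on $W$, then $z\Rightarrow z+Mu$.*

PROOF. Give the $j$th occurrence of reaction $r$ the label $j/u(r)$, and perform the occurrences in order of their labels. Just before an occurrence with label $\tau$, the number of completed occurrences of each $r$ is within one of $\tau u(r)$. Each coordinate is therefore within $2s^4$ of that of $z+\tau Mu$. Every state of $W$ has count at least two, so the next reaction is possible. □

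LEMMA A.4. *Suppose that $x+Mu=y+\epsilon$, with $x,u,y\ge0$. There are nonnegative real vectors $\bar x\le x$, $\bar u\le u$ and $\bar y\le y$ with $\bar x+M\bar u=\bar y$, each coordinate being within $3^s|\epsilon|$ of the original one.*

PROOF. The vector $(x,u,y,\epsilon)$ lies in the kernel of the integer matrix $(\mathrm{Id}\ \ M\ \ {-\mathrm{Id}}\ \ {-\mathrm{Id}})$, which has $s$ rows and columns of Euclidean norm less than $3$. Every kernel vector is a positive combination of kernel vectors of minimal support whose nonzero entries have the same signs as its own [18]. By Cramer's rule and Hadamard's inequality, these can be scaled to have integer entries of absolute value at most $3^s$.

A term with nonzero $\epsilon$-part contributes at least its coefficient to $|\epsilon|$, since there is no cancellation. The coefficients of such terms therefore sum to at most $|\epsilon|$. Discard these terms and keep the rest. □

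LEMMA A.5. *Suppose that the rule is deterministic, $n\ge72$ and $\delta n\ge2$. From any configuration, each of the following statements about the next $\nu=\lfloor n/8\rfloor$ steps fails with probability at most $e^{-\delta^4n/3000}$.*

(a) *In a given set of at least $\delta n$ agents, at least $\delta n/2$ do not interact.*

(b) *If $q$ and $q'$ initially have counts at least $\delta n$, and the rule applied to $(q,q')$ produces $e$, then $e$ finally has count at least $\delta^2n/100$.*

PROOF. In (a), the number that do not interact has mean at least $3\delta n/4$. Changing one step changes this number by at most two.

In (b), count the steps that select agents with initial states $(q,q')$, neither of which takes part in any other step. Each such step leaves a different agent in state $e$. The mean of this count is at least

$$\nu\,\frac{\delta^2}{2}\Big(1-\frac4n\Big)^{\nu}\ge\frac{\delta^2n}{36},$$

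and changing one step changes the count by at most three. Both statements follow from the bounded differences inequality. □

**A.2. Determining the scaling exponents.** For $s\ge2$, each of

$$8s,\quad 2s^4,\quad s\beta,\quad 2^s(2s+1),\quad 9\cdot3^s,\quad 5\cdot12^s,\quad s\,12^s,\quad 4s^2+2^s(\ell+4s^2)+2s\beta\tag{A.1}$$

is at most $32^s(\ell+1)$. In Section 3 each is therefore at most $\gamma K\le K/4$. No attempt has been made to optimize the powers of $K$.

The order in which the scales are chosen matters. The seed has size at most $K^2$, and its waste must fit into the room freed on $\Gamma_0$, which gives $\theta_0=K^3$. There may then be of order $\theta_0$ agents outside $Z$, more than the seed can hold. This is why Lemma 3.8 retains only a shortened part of their genealogy.

The value of $\theta_0$ determines $m$, and $m$ determines the error $K^6t$ in the fluid equation. Correcting that error requires the second threshold $\theta_1$, which in turn determines $H$. The number of scales is independent of $s$, and by Lemma 3.7 the costs of successive establishments multiply to only $2^{O(s)}$. These two facts give a bound of order $\log n$ on the number of states.

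The square root in Theorem 3.1 arises because $H$ must exceed the error caused by scarce agents, which is of order $t$, while Lemma 3.4 requires $Ht$ to be small compared with $n$. We do not know whether $\sqrt n$ can be replaced by $n$ without output dominance.
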